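\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\d{\delta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\o{\omega}
\def\p{\partial}
\def\s{\sigma}
\def\t{\theta}
\def\R{\mathbb{R}}
\def\hf{\tfrac12}

\title{Exact multiplicity and the complete bifurcation diagram in a Moore--Nehari type problem with a spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the whole set of positive solutions of $-u''=\l u+a_h(x)u^p$, $u(0)=u(1)=0$, where $a_h$ vanishes in a central interval of length $h$ and equals $1$ elsewhere. For all $p>1$ and $h\in(0,1)$ there is $\l_{h,b}<\pi^2$ such that the problem has exactly one positive solution if $\l_{h,b}\le\l<\pi^2$, and exactly three if $\l<\l_{h,b}$. The transition is a subcritical pitchfork bifurcation, and $\l_{h,b}$ increases from $-\infty$ to $\pi^2$ with $h$. This proves the picture conjectured from numerical experiments by Cubillos, L\'opez-G\'omez and Tellini. We also find the Morse indices of all the solutions, the asymptotics of $\l_{h,b}$ at both ends, and the blow-up rate and profiles as $h\uparrow1$. The exact count extends to symmetric weights that are non-positive in the central interval.

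\vspace{0.2cm}
\noindent{\bf Keywords}: Moore--Nehari equation. Exact multiplicity. Symmetry breaking. Morse index. Blow-up rate.\\
\noindent{\bf MSC 2020}: 34B08, 34B18, 34C23.
\end{abstract}

\section{Introduction}\label{sec1}

\noindent We consider the positive solutions of the superlinear Dirichlet problem
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
-u''=\l u+a(x)u^p,\quad x\in(0,1),\\[1pt]
u(0)=u(1)=0,
\end{array}\right.
\end{equation}
with a real exponent $p>1$, a spectral parameter $\l\in\R$, and the weight
\begin{equation}\label{1.2}
a(x)=a_h(x):=\begin{cases}
1&\hbox{if }x\in[0,\ell]\cup[1-\ell,1],\\
0&\hbox{if }x\in(\ell,1-\ell),
\end{cases}
\qquad \ell:=\frac{1-h}{2},\quad h\in(0,1).
\end{equation}
Testing the equation against $\sin(\pi x)$ shows that positive solutions can only exist if $\l<\pi^2$, and we always assume this. A solution is called symmetric if $u(1-x)=u(x)$, and asymmetric otherwise.

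The problem goes back to Moore and Nehari \cite{MN}, who found three positive solutions for $\l=0$ and some values of $h$. Still for $\l=0$, Kajikiya, Sim and Tanaka \cite{KST} proved that, as $h$ varies, asymmetric solutions bifurcate from the symmetric one at a unique value $h_*$. Nodal solutions are studied in \cite{GS,Ka}.

The dependence on $\l$ was explored numerically, for $p=3$, by Cubillos, L\'opez-G\'omez and Tellini \cite{CLGT}. In their diagrams, the component $\mathscr C_h^+$ of positive solutions emanating from $(\pi^2,0)$ undergoes a single subcritical pitchfork bifurcation, at a value $\l_{h,b}$. There are three positive solutions for each $\l<\l_{h,b}$, and the computed values indicate that
\begin{equation}\label{1.3}
\lim_{h\downarrow0}\l_{h,b}=-\infty,\qquad \lim_{h\uparrow1}\l_{h,b}=\pi^2 .
\end{equation}
L\'opez-G\'omez, Mu\~noz-Hern\'andez and Zanolin \cite{LMZ} established part of this picture. They proved that the symmetric positive solution $u_\l$ is unique for every $\l<\pi^2$ and lies on $\mathscr C_h^+$. They obtained at least two asymmetric solutions when $\l$ is sufficiently negative \cite[Th.~4.1]{LMZ}, and also when $\l\in(\pi^2/4,\pi^2)$, for certain values of $h$ accumulating at $1$ \cite[Th.~5.1]{LMZ}. They also showed that all positive solutions blow up point-wise as $h\uparrow1$ \cite[Th.~3.1]{LMZ}. These results give no upper bound on the number of solutions, and they do not identify the region of multiplicity. As far as we know, the exact number of positive solutions for all $h$ had not been determined even when $\l=0$.

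In this paper we prove the complete picture, for every $p>1$. Our findings are as follows.
\begin{enumerate}
\item[(F1)] For every $h\in(0,1)$ there is $\l_{h,b}<\pi^2$ such that \eqref{1.1} has exactly one positive solution, $u_\l$, if $\l_{h,b}\le\l<\pi^2$. If $\l<\l_{h,b}$, it has exactly three: $u_\l$, $u_\l^+$ and $u_\l^-=u_\l^+(1-\cdot)$.

\item[(F2)] The only degenerate positive solution is $u_{\l_{h,b}}$. The solutions $u^\pm_\l$ have Morse index one, and the index of $u_\l$ is one for $\l\ge\l_{h,b}$ and two for $\l<\l_{h,b}$. The three branches are analytic and meet in a non-degenerate subcritical pitchfork. In particular, $\mathscr C_h^+$ contains all the positive solutions.

\item[(F3)] The map $h\mapsto\l_{h,b}$ is an increasing analytic diffeomorphism from $(0,1)$ onto $(-\infty,\pi^2)$. Thus \eqref{1.3} holds, and each $\l<\pi^2$ has a single threshold in $h$ separating one solution from three. Moreover,
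$$
\lim_{h\downarrow0}h\sqrt{-\l_{h,b}}\;e^{\sqrt{-\l_{h,b}}}=c_0:=\frac{2^{5+\frac4{p-1}}}{p^2-1},
\qquad
\lim_{h\uparrow1}\frac{\pi^2-\l_{h,b}}{1-h}=c_1,
$$
where $c_1>0$ is given by \eqref{c1}.

\item[(F4)] For every fixed $\l<\pi^2$, the three solutions blow up in $(0,1)$ at the rate $(1-h)^{-2/(p-1)}$ as $h\uparrow1$, with explicit limiting profiles.

\item[(F5)] In the range $\l<\pi^2$, the count in (F1) holds, with some threshold $\l_b\in(-\infty,\pi^2]$, for every bounded piece-wise continuous weight such that
\begin{equation}\label{Ha}
a(1-x)=a(x),\qquad a=1\ \hbox{ in }[0,\ell],\qquad a\le0\ \hbox{ in }(\ell,1-\ell).
\end{equation}
\end{enumerate}

For other classes of sign-changing weights, lower bounds on the number of positive solutions as $\l\downarrow-\infty$ are proved in \cite{FLS}, the existence of symmetry-breaking points in \cite{Sa}, and exact multiplicity for a large negative part in \cite{FT}. Some restriction such as $a\le0$ appears to be needed in (F5), since the computations of \cite{CLGT} show five solutions for certain weights that are positive in the central interval.

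As in \cite{LGTZ,LMZ}, we match two curves shot from the ends of the interval, and we differentiate with respect to the initial slope, following Kolodner \cite{Ko} and Coffman \cite{Co}. Section \ref{sec2} writes the shooting curve as a graph in the variables $(u'/u,u^{p-1})$. The new ingredient is in Section \ref{sec3}: the divided differences of this graph at two points satisfy differential equations that preserve their signs, up to the third order. Bounding a number of solutions by three through a third derivative is a classical idea for scalar periodic equations (see, e.g., Lloyd \cite{Ll}). Here the sign is obtained only until the two trajectories cross, which is just what the symmetry of the problem requires. Sections \ref{sec4} and \ref{sec5} prove (F1)--(F3), Section \ref{sec6} proves (F4), and Section \ref{sec7} proves (F5).

\section{The shooting curve}\label{sec2}

\noindent Throughout the paper, $q:=p-1$ and
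$$
S_\l(x):=\frac{\sin(\sqrt\l\,x)}{\sqrt\l},\qquad C_\l(x):=\cos(\sqrt\l\,x),
$$
regarded as entire functions of $\l$. The subscripts $\mu$, $\l$, $\ell$ on the functions introduced below denote partial derivatives. Differential equations are understood to hold away from the jumps of $a$. Unless stated otherwise, in Sections \ref{sec2} and \ref{sec3} we only assume \eqref{Ha}.

\subsection{Riccati variables}

\noindent For $\mu\ge0$, let $y=y(x,\mu,\l)$ solve
\begin{equation}\label{ivp}
-y''=\l y+\mu a(x)|y|^qy,\qquad y(0)=0,\quad y'(0)=1 .
\end{equation}
While $y>0$, the function $u=\mu^{1/q}y$ solves the equation in \eqref{1.1}, and
$$
m:=y'/y,\qquad z:=\mu y^q=u^q
$$
satisfy
\begin{equation}\label{mz}
m'=-m^2-\l-az,\qquad z'=qmz .
\end{equation}
Suppose that $y>0$ in $(0,X]$. Then $Y:=y/x$ is a positive solution in $\mathcal C[0,X]$ of
$$
Y(x)=1-\int_0^x\Big(1-\frac tx\Big)\big(\l tY(t)+\mu a(t)t^pY^p(t)\big)\,dt .
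$$
This equation is analytic near $Y$, and its linearization is an invertible operator of Volterra type. Hence $Y$ and $y'$ are analytic functions of $(\mu,\l)$ with values in $\mathcal C[0,X]$. Differentiating \eqref{mz}, we get
\begin{equation}\label{var}
m_\mu'=-2mm_\mu-az_\mu,\qquad (z_\mu/z)'=qm_\mu\quad(\mu>0),
\end{equation}
and, in integrated form,
\begin{equation}\label{int}
y^2m_\mu=-\int_0^xay^2z_\mu,\qquad y^2m_\l=-\int_0^xy^2(1+az_\l),\qquad \frac{y_\mu}{y}=\int_0^xm_\mu .
\end{equation}
Since $z=\mu x^qY^q$, it follows that, as $x\downarrow0$,
\begin{equation}\label{near0}
xm\to1,\qquad z_\mu\sim x^q,\qquad m_\mu\sim-\frac{x^{q+1}}{q+3},\qquad m_\l=O(x).
\end{equation}
Moreover, each derivative of $z$ with respect to $(\mu,\l)$ is $O(x^q)$, and each such derivative of $m_\mu$ is $O(x^{q+1})$. All these estimates are locally uniform in $(\mu,\l)$.

In $(0,\ell]$ the equation is autonomous, and conservation of energy reads
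\begin{equation}\label{Z}
Z:=z+\frac{q+2}{2}(m^2+\l)=\frac{q+2}{2y^2}.
\end{equation}
The solution of the autonomous equation with $u(0)=0<u'(0)$ reaches its maximum $u_0$ at the time
\begin{equation}\label{T}
T=\int_0^1\frac{dt}{\sqrt{\l(1-t^2)+\frac2{p+1}u_0^{q}(1-t^{p+1})}},
\end{equation}
and it vanishes at $2T$. As $u'(0)$ increases to $\infty$, so does $u_0$, and $T$ decreases to $0$.

\begin{lemma}\label{le2.1}
Let $X=\ell$, or let $X=\hf$ and $a=a_h$. The values $\mu\ge0$ for which $y>0$ in $(0,X]$ form a bounded interval $[0,\mu_X)$. For these values,
$$
m_\mu<0\ \hbox{ and }\ y_\mu<0\ \hbox{ in }(0,X],\qquad Z_\mu>0\ \hbox{ in }(0,\ell].
$$
The map $\mu\mapsto m(X,\mu)$ sends $[0,\mu_X)$ onto $(-\infty,C_\l(X)/S_\l(X)]$.
\end{lemma}

\begin{proof}
Let $J$ be the set of these values, and let $\mu\in J$. By \eqref{near0}, $m_\mu<0$ for small $x$. By \eqref{int} and \eqref{Z},
\begin{equation}\label{Zmu}
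Z_\mu=z_\mu+(q+2)mm_\mu=-2Z\int_0^xm_\mu\qquad\hbox{in }(0,\ell].
\end{equation}
At a first zero of $m_\mu$ in $(0,\ell]$ we would have $m_\mu'=-z_\mu=-Z_\mu<0$, which is impossible. So $m_\mu<0<Z_\mu$ in $(0,\ell]$. If $a=a_h$, then $y^2m_\mu$ is constant in $[\ell,\hf]$. Thus $m_\mu<0$ in $(0,X]$ in both cases, and $y_\mu<0$ by \eqref{int}.

The set $J$ is open in $[0,\infty)$, contains $0$, and is bounded by \eqref{T}. If $(\mu_1,\mu_2]\subset J$, then $y(\cdot,\mu_1)\ge y(\cdot,\mu_2)$, so $\mu_1\in J$. Hence $J=[0,\mu_X)$. The function $y(\cdot,\mu_X)$ is non-negative in $(0,X]$ and has a simple zero there, which must be $X$. Therefore $m(X,\mu)\to-\infty$ as $\mu\uparrow\mu_X$. Finally, $y(\cdot,0)=S_\l$.
\end{proof}

We call $\mu>0$ \emph{regular} if $y$ exists and satisfies $y>0$ and $m_\mu<0$ in $(0,\hf]$. In that case we set
$$
s:=z_\mu/m_\mu ,
$$
which is the slope of the shooting curve $\mu\mapsto(m,z)$ at the time $x$. For $a=a_h$, every $\mu\in(0,\mu_{1/2})$ is regular.

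\subsection{Reduction to a scalar equation}\label{sec2.2}

\noindent Let $a=a_h$ and $\nu_0:=C_\l(\hf)/S_\l(\hf)>0$. By Lemma \ref{le2.1}, the relation
$$
\zeta\big(m(\hf,\mu)\big)=z(\hf,\mu),\qquad 0\le\mu<\mu_{1/2},
$$
defines a function $\zeta(\nu)$ on $(-\infty,\nu_0]$, which is positive except at $\nu_0$, where it vanishes. It is analytic in $(\nu,\l,h)$, because $(y,y')(\hf)$ is obtained by following the autonomous flow for a time $\ell$ and then the linear flow for a time $h/2$.

To a positive solution $u$ of \eqref{1.1} we associate the two parameters
\begin{equation}\label{mu12}
\mu_1:=u'(0)^q,\qquad \mu_2:=|u'(1)|^q .
\end{equation}
They produce $u$ and $u(1-\cdot)$ through \eqref{ivp}. We write $m_i,z_i,s_i$ for the functions corresponding to $\mu_i$. Two such halves match in a $\mathcal C^1$ way if, and only if, $z_1=z_2$ and $m_1=-m_2$ at $x=\hf$. Consequently, $u\mapsto\nu:=u'(\hf)/u(\hf)$ is a bijection between the positive solutions of \eqref{1.1} and the zeros in $(-\nu_0,\nu_0)$ of the odd function
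\begin{equation}\label{F}
F(\nu):=\zeta(\nu)-\zeta(-\nu).
\end{equation}
The zero $\nu=0$ gives the unique symmetric solution $u_\l$ of \cite[Th.~2.1]{LMZ}. At every zero,
\begin{equation}\label{Fprime}
F'(\nu)=s_1(\hf)+s_2(\hf).
\end{equation}

\subsection{The Morse index}

\noindent Given a positive solution $u$, let $\Sigma_1<\Sigma_2<\cdots$ be the Dirichlet eigenvalues of
$$
\mathfrak L:=-\frac{d^2}{dx^2}-\l-pa(x)u^q .
$$
The Morse index of $u$ is the number of negative eigenvalues, and $u$ is degenerate if some eigenvalue vanishes. Let $w$ be $\p_\mu(\mu^{1/q}y)$ at $\mu=\mu_1$, and let $\tilde w(x)$ be the same function at $\mu=\mu_2$, evaluated at $1-x$. Both are annihilated by $\mathfrak L$, with $w(0)=0<w'(0)$ and $\tilde w(1)=0>\tilde w'(1)$. Also,
\begin{equation}\label{w}
\frac wu=\frac{z_\mu}{qz},\qquad \Big(\frac wu\Big)'=m_\mu\qquad(\mu=\mu_1).
\end{equation}
We denote by $\t_f$ the Pr\"ufer angle of $f$, so that $(f,f')$ is a positive multiple of $(\sin\t_f,\cos\t_f)$. It is normalized by $\t_u(0)=\t_w(0)=0$ and $\t_{\tilde w}(1)=\t_u(1)=\pi$. By Sturm's oscillation theory, $\Sigma_j$ has the sign of $j\pi-\t_w(1)$. Since $\t_w$ and $\t_{\tilde w}$ solve the same $\pi$-periodic first order equation, their difference cannot cross a multiple of $\pi$. Hence
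\begin{equation}\label{sturm}
\operatorname{sign}\Sigma_j=\operatorname{sign}\big[(j-1)\pi-\t_w(\hf)+\t_{\tilde w}(\hf)\big].
\end{equation}

\begin{lemma}\label{le2.2}
If $\mu_1$ and $\mu_2$ are regular, then $\Sigma_1<0<\Sigma_3$, and $\Sigma_2$ has the sign of $-s_1(\hf)-s_2(\hf)$.
\end{lemma}

\begin{proof}
In $(0,\hf]$, $\sin(\t_w-\t_u)$ has the sign of $wu'-w'u=-u^2m_\mu>0$. Thus $0<\t_w-\t_u<\pi$ there. By reflection, $0<\t_u-\t_{\tilde w}<\pi$ in $[\hf,1)$. Now \eqref{sturm} gives $\Sigma_1<0<\Sigma_3$. So $\t_w(1)\in(\pi,3\pi)$, and $\Sigma_2$ has the sign of $-w(1)$. Evaluating the constant $w'\tilde w-w\tilde w'$ at $1$ and at $\hf$, we obtain from \eqref{w} that
$$
-w(1)\tilde w'(1)=\frac{u^{2-q}(\hf)}{q}\,m_\mu(\hf,\mu_1)\,m_\mu(\hf,\mu_2)\big(s_1(\hf)+s_2(\hf)\big).
$$
As $\tilde w'(1)<0$, the result follows.
\end{proof}

\section{Sign-preserving divided differences}\label{sec3}

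\noindent The equations of this section are singular at $x=0$. The next lemma takes the place of an initial condition.

\begin{lemma}\label{le3.1}
Let $f'=cf+g$ in $(0,X]$, with $f$ locally Lipschitz and $c,g$ locally bounded. Assume that $xc(x)\to-\gamma$ and $f=O(x^{-\beta})$ as $x\downarrow0$, where $\beta<\gamma$. If $g<0$ in $(0,X)$, then $f<0$ in $(0,X]$. The same holds with both signs reversed.
\end{lemma}

\begin{proof}
The factor $E(x):=\exp\int_x^Xc$ is $O(x^{\gamma'})$ for every $\gamma'<\gamma$. Hence $Ef\to0$ as $x\downarrow0$, while $(Ef)'=Eg$.
\end{proof}

Let $\mu_1<\mu_2$ be regular, and suppose that $\d:=m_1-m_2>0$ in $(0,\hf]$. A bar denotes the mean value over the two trajectories, e.g., $\bar s=(s_1+s_2)/2$. We define
\begin{equation}\label{dd}
\s:=\frac{z_1-z_2}{\d},\qquad \k:=\frac{s_1-s_2}{\d},\qquad \tau:=\frac{12(\bar s-\s)}{\d^2}.
\end{equation}
Whenever $m_\mu(x,\cdot)<0$ on $[\mu_1,\mu_2]$, we can regard $z$ as a function of $m$. Then $\s$, $\k$ and $\tau$ are values of its first, second and third derivatives at intermediate points, by the mean value theorem and the error formula of the trapezoidal rule. Accordingly, we also admit $\mu_1=\mu_2$, with the limiting definitions
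\begin{equation}\label{conf}
\s:=s,\qquad \k:=s_\mu/m_\mu,\qquad \tau:=\k_\mu/m_\mu .
\end{equation}

From \eqref{mz} and \eqref{var}, the slope solves the Riccati equation
\begin{equation}\label{s}
s'=as^2+(q+2)ms+qz .
\end{equation}
Taking differences and means in \eqref{mz} and \eqref{s}, we find
\begin{equation}\label{diff}
\begin{split}
\d'&=-(2\bar m+a\s)\d,\\
(z_1-z_2)'&=q(\bar m\s+\bar z)\d,\\
(s_1-s_2)'&=\big[2a\bar s\k+(q+2)(\bar m\k+\bar s)+q\s\big]\d,\\
\s'&=a\s^2+(q+2)\bar m\s+q\bar z,\\
\bar s'&=a\bar s^2+(q+2)\bar m\bar s+q\bar z+\tfrac14\d^2\k(a\k+q+2).
\end{split}
\end{equation}
Therefore,
\begin{align}
\k'&=\big[a(2\bar s+\s)+(q+4)\bar m\big]\k+(q+2)\bar s+q\s,\label{kappa}\\
\tau'&=\big[a(\bar s+3\s)+(q+6)\bar m\big]\tau+3\k(a\k+q+2).\label{tau}
\end{align}
Letting $\mu_2\to\mu_1$ shows that \eqref{kappa} and \eqref{tau} also hold in the case \eqref{conf}.

For small $x$ we have $m_\mu(x,\cdot)<0$ on $[\mu_1,\mu_2]$, and $d/dm=m_\mu^{-1}\p_\mu$. So \eqref{near0} and the estimates following it give
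\begin{equation}\label{orders}
x\s\to-(q+3),\quad x\bar s\to-(q+3),\quad \k=O(x^{-q-2}),\quad \tau=O(x^{-2q-3}).
\end{equation}
Thus Lemma \ref{le3.1} applies to \eqref{kappa} with $\gamma=2q+5$, and to \eqref{tau} with $\gamma=3q+6$. The next result is the key to the paper.

\begin{proposition}\label{pr3.1}
Let $\mu_1\le\mu_2$ be regular, with $\d>0$ in $(0,\hf]$ if $\mu_1<\mu_2$. If $\s<0$ in $(0,\hf)$, then
$$
\k<0,\qquad a\k+q+2>0,\qquad \tau<0\qquad\hbox{in }(0,\hf].
$$
\end{proposition}

\begin{proof}
\emph{Step 1: $\k+q+2>0$ in $(0,\ell]$.} In this interval $a=1$, and \eqref{kappa} can be written as
\begin{align*}
(\k+q+2)'={}&\big[2\bar s+\s+(q+4)\bar m\big](\k+q+2)\\
&-(q+2)\big[\bar s+(q+2)\bar m\big]-2\big[\s+(q+2)\bar m\big].
\end{align*}
By Lemma \ref{le2.1}, along each trajectory,
\begin{equation}\label{Zm}
s+(q+2)m=Z_\mu/m_\mu<0\qquad\hbox{in }(0,\ell].
\end{equation}
If $\mu_1<\mu_2$, the same lemma gives $\s+(q+2)\bar m=(Z_1-Z_2)/\d<0$. So the last two brackets are negative, and Lemma \ref{le3.1} proves the claim.

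\vspace{0.2cm}
\noindent\emph{Step 2: the signs of $\k$ and $\tau$.} By \eqref{orders}, the source term $(q+2)\bar s+q\s$ of \eqref{kappa} is negative for small $x$. Hence so is $\k$. Let $X\le\hf$ be maximal such that $\k<0$ in $(0,X)$. Wherever $\k<0$ we have $a\k+q+2>0$, by Step 1 if $x\le\ell$, and because $a\le0$ if $x>\ell$. Thus Lemma \ref{le3.1}, applied to \eqref{tau}, gives $\tau<0$ in $(0,X]$. Consequently,
$$
\bar s=\s+\tfrac1{12}\d^2\tau\le\s<0\qquad\hbox{in }(0,X).
$$
So the source term of \eqref{kappa} is negative in $(0,X)$, and $\k(X)<0$ by Lemma \ref{le3.1}. By maximality, $X=\hf$, and all three inequalities follow.
\end{proof}

We turn to the dependence on $\l$. For a single regular $\mu$, the derivatives of $z$ and $s$ with respect to $\l$ at fixed $m$ are
$$
\xi:=z_\l-sm_\l,\qquad \eta:=s_\l-\k m_\l .
$$

\begin{proposition}\label{pr3.2}
If $\mu$ is regular and $s(\hf)\le0$, then $\eta$ and the functions $\k$, $\tau$ of \eqref{conf} are negative in $(0,\hf]$.
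\end{proposition}

\begin{proof}
By \eqref{var}, $z_\mu/z$ is strictly decreasing, and it is non-negative at $\hf$. So $s<0$ in $(0,\hf)$, and Proposition \ref{pr3.1} applies with $\mu_1=\mu_2=\mu$. It remains to treat $\eta$. We have
\begin{gather*}
m_\l'=-2mm_\l-1-az_\l,\qquad z_\l'=qmz_\l+qzm_\l,\\
s_\l'=[2as+(q+2)m]s_\l+(q+2)sm_\l+qz_\l .
\end{gather*}
Combined with \eqref{s} and \eqref{kappa}, these give
\begin{align}
\xi'&=(as+qm)\xi+s,\label{xi}\\
\eta'&=[2as+(q+2)m]\eta+q\xi+\k(1+a\xi).\label{eta}
\end{align}
Near $0$, $\xi=O(1)$ and $\eta=O(x^{-q-1})$. So Lemma \ref{le3.1} applies, with $\gamma=3$ and $\gamma=q+4$, respectively. From \eqref{xi} we get $\xi<0$ in $(0,\hf]$. In $(0,\ell]$,
$$
(2\xi+q+2)'=(s+qm)(2\xi+q+2)-q\,[s+(q+2)m],
$$
so that $2\xi+q+2>0$ there, by \eqref{Zm}.

The source term of \eqref{eta} is clearly negative where $1+a\xi\ge0$. Where $1+a\xi<0$ we must have $x\le\ell$ and $a=1$. Then $\k>-(q+2)$ yields
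$$
q\xi+\k(1+\xi)<q\xi-(q+2)(1+\xi)=-(2\xi+q+2)<0 .
$$
Therefore $\eta<0$ in $(0,\hf]$.
\end{proof}

\section{The exact number of positive solutions}\label{sec4}

\noindent In Sections \ref{sec4}--\ref{sec6} we take $a=a_h$. The number of solutions is decided by the analytic function
$$
\Phi(\l,h):=\zeta'(0),\qquad (\l,h)\in(-\infty,\pi^2)\times(0,1),
$$
which is the value of $s(\hf)$ on the symmetric solution. We will repeatedly use an elementary fact. If a $\mathcal C^1$ function on an interval has a negative derivative at each of its zeros, then it has at most one zero, and it is positive to the left and negative to the right of it.

\begin{theorem}\label{th4.1}
The problem \eqref{1.1} has exactly one positive solution if $\Phi(\l,h)\le0$, and exactly three if $\Phi(\l,h)>0$. The asymmetric solutions are non-degenerate with Morse index one, and one of them, $u_\l^+$, satisfies
\begin{equation}\label{order}
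u_\l^+(x)<u_\l^+(1-x)\qquad\hbox{for all }x\in(0,\hf).
\end{equation}
The symmetric solution has Morse index one if $\Phi\le0$ and two if $\Phi>0$. It is degenerate if, and only if, $\Phi=0$.
\end{theorem}

\begin{proof}
Let $\nu\in(0,\nu_0)$ be a zero of the function $F$ in \eqref{F}, with parameters \eqref{mu12}. Since $m_1(\hf)=\nu>-\nu=m_2(\hf)$, Lemma \ref{le2.1} gives $\mu_1<\mu_2$ and $\d>0$ in $(0,\hf]$. Now $(\ln(z_1/z_2))'=q\d>0$ and $z_1(\hf)=z_2(\hf)$. So $z_1<z_2$ in $(0,\hf)$, which is \eqref{order}. In other words, $\s<0$ in $(0,\hf)$ and $\s(\hf)=0$. By \eqref{Fprime} and Proposition \ref{pr3.1},
\begin{equation}\label{main}
F'(\nu)=2\bar s(\hf)=\tfrac16\,\d^2(\hf)\,\tau(\hf)<0 .
\end{equation}
Hence $F$ has at most one zero in $(0,\nu_0)$. Since $F(\nu_0)=-\zeta(-\nu_0)<0$, it has one if, and only if, $F(\nu)>0$ for small $\nu>0$. On the other hand,
\begin{equation}\label{taylor}
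F(\nu)=2\Phi\,\nu+\tfrac13\zeta'''(0)\,\nu^3+O(\nu^5),
\end{equation}
and $\zeta'''(0)<0$ whenever $\Phi\le0$, by Proposition \ref{pr3.2}. Thus the zero exists precisely when $\Phi>0$. The remaining assertions follow from Lemma \ref{le2.2}, \eqref{Fprime} and \eqref{main}.
\end{proof}

The next lemma shows that $\Phi$ crosses zero in only one direction in each parameter.

\begin{lemma}\label{le4.1}
If $\Phi(\l,h)=0$, then $\p_\l\Phi(\l,h)<0<\p_h\Phi(\l,h)$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr3.2}, $\p_\l\Phi=\eta(\hf)<0$. For the second inequality, we differentiate the solution of \eqref{mz} in $(\ell,\hf]$ with respect to the switching time $\ell$, at fixed $\mu$. This gives $m_\ell(\ell^+)=-z(\ell)$ and $z_\ell(\ell^+)=0$. In $(\ell,\hf]$, both pairs $(m_\ell,z_\ell/z)$ and $(m_\mu,z_\mu/z)$ solve the system $f'=-2mf$, $g'=qf$. So $m_\ell/m_\mu$ is constant, and hence so is
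$$
\frac{z_\ell}{z}-\frac{m_\ell}{m_\mu}\,\frac{z_\mu}{z}=\frac{z_\ell-sm_\ell}{z}.
$$
Comparing its values at $\hf$ and at $\ell^+$, we obtain
$$
(\p_\ell\ln\zeta)\big(m(\hf,\mu)\big)=s(\ell,\mu),\qquad 0<\mu<\mu_{1/2}.
$$
Differentiating in $\mu$ at the symmetric solution, and using $\zeta'(0)=0$, we find
$$
\frac{\p_\ell\Phi}{\zeta(0)}\,m_\mu(\hf)=\k(\ell)\,m_\mu(\ell).
$$
By Proposition \ref{pr3.2}, $\k(\ell)<0$. Therefore $\p_h\Phi=-\hf\p_\ell\Phi>0$.
\end{proof}

\section{The global bifurcation diagram}\label{sec5}

\noindent We now find the sign of $\Phi$ near the corners $(-\infty,0)$ and $(\pi^2,1)$ of the parameter domain. Together with Lemma \ref{le4.1}, this will give both the existence of $\l_{h,b}$ and its asymptotic behavior.

\subsection{The regime $h\downarrow0$}

\noindent For $\mu>0$, set $R:=\mu z_\mu/z$ and $A:=-q\mu y^2m_\mu$. By \eqref{var},
\begin{equation}\label{AR}
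A'=qazy^2R,\qquad R'=-A/y^2,\qquad A(0)=0 .
\end{equation}
In $(0,\ell]$ this system can be integrated. By \eqref{Z},
$$
G:=y^2(m^2+\l+z)=1+\frac{q}{p+1}zy^2,\qquad G'=(p+1)m(G-1).
$$
Since $Z_\mu=-2Zy_\mu/y$ and $q\mu y_\mu/y=R-1$, multiplying \eqref{Zmu} by $q\mu y^2/(p+1)$ gives $(G-1)R-mA=1-R$. Substituting this in $A'=(p+1)(G-1)R$, we arrive at
\begin{equation}\label{A}
R=\frac{1+mA}{G},\qquad \frac AG=(p+1)\int_0^x\frac{G-1}{G^2}\qquad\hbox{in }(0,\ell].
\end{equation}

Consider the symmetric solution. In $[\ell,\hf]$, $A$ is constant and $y$ is a multiple of $C_\l(x-\hf)$. Hence
$$
\int_\ell^{1/2}\frac{dx}{y^2}=\frac{S_\l(h)}{2y^2(\ell)},\qquad
m(\ell)=\l\frac{S_\l(h/2)}{C_\l(h/2)}=\frac{S_\l(h)}{2}\big(m^2(\ell)+\l\big).
$$
So \eqref{AR} and \eqref{A} give $G(\ell)R(\hf)=1-\hf S_\l(h)z(\ell)A(\ell)$. As $\Phi$ has the sign of $-R(\hf)$, we conclude that
\begin{equation}\label{crit}
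\operatorname{sign}\Phi=\operatorname{sign}\big[\hf S_\l(h)z(\ell)A(\ell)-1\big].
\end{equation}

\begin{lemma}\label{le5.1}
Consider a sequence of solutions of \eqref{ivp} with $\l=-\o^2$, $\o>0$, and $\mu>0$, each of them positive in an interval $(0,X]$ with $X\le\ell$. If $L:=\o X\to\infty$ and $m(X)/\o\to0$, then
$$
z(X)\sim\frac{p+1}{2}\,\o^2,\qquad \o A(X)\sim2^{-3-4/q}\,q\,e^{2L}.
$$
\end{lemma}

\begin{proof}
Set $V(t):=\o^{-2/q}u(t/\o)$, $\e:=V'(0)$ and $V_0:=(\frac{p+1}2)^{1/q}$. In $(0,L]$,
\begin{equation}\label{V}
V''=V-V^p,\qquad \Big(\frac{V'}{V}\Big)^2=1+\frac{\e^2}{V^2}-\Big(\frac V{V_0}\Big)^q,
\end{equation}
and $g(t):=G(t/\o)-1=\frac q{p+1}V^{p+1}/\e^2$. Since $L\to\infty$, \eqref{T} forces $\e\to0$. By \eqref{V}, $V(L)$ is bounded away from $0$, and then $V(L)\to V_0$ and $V'(L)\to0$. This proves the first assertion. It also shows that $V(L-t)\to V_0\cosh^{-2/q}(qt/2)$ in $\mathcal C^1_{\rm loc}[0,\infty)$.

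Fix a small $r>0$, and let $t_r$ be the first time at which $V=r$. Since $V$ has at most one critical point in $(0,L]$,
\begin{align*}
L-t_r&=\ln(2^{2/q}V_0/r)+O(r^q)+o(1),\\
t_r&=\int_0^r\frac{1+O(v^q)}{\sqrt{\e^2+v^2}}\,dv=\ln(2r/\e)+O(r^q)+o(1).
\end{align*}
As $r$ is arbitrarily small, $\e e^L\to2^{1+2/q}V_0$. Therefore
$$
G(X)\sim\frac{qV_0^2}{2\e^2}\sim2^{-3-4/q}\,q\,e^{2L}.
$$
It remains to prove that $\o A(X)/G(X)\to1$. By \eqref{A},
$$
\frac{\o A(X)}{G(X)}=\int_0^{g(t_r)}\frac{V}{V'}\,\frac{dg}{(1+g)^2}+(p+1)\int_{t_r}^L\frac{g}{(1+g)^2}\,dt .
$$
The last integral tends to $0$, because $L-t_r$ is bounded and $g\to\infty$ uniformly in $[t_r,L]$. In the first one, $0<V/V'\le2$ by \eqref{V}. At a fixed value of $g$, $V$ is a constant times $\e^{2/(p+1)}$, so $V\to0$, $\e/V\to0$ and $V/V'\to1$. Dominated convergence completes the proof.
\end{proof}

Take $\l=-\o^2$ and $h=ce^{-\o}/\o$, with $c>0$ fixed and $\o\to\infty$. The symmetric solution has $m(\ell)/\o=-\tanh(\o h/2)\to0$. So Lemma \ref{le5.1} applies with $X=\ell$, and it gives $\hf S_\l(h)z(\ell)A(\ell)\to c/c_0$, with $c_0$ as in (F3). By \eqref{crit},
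\begin{equation}\label{corner0}
\operatorname{sign}\Phi(-\o^2,ce^{-\o}/\o)=\operatorname{sign}(c-c_0)\quad\hbox{for }c\ne c_0\hbox{ and large }\o .
\end{equation}

\subsection{The regime $h\uparrow1$}

\noindent The function $\hat u(t):=\ell^{2/q}u(\ell t)$ solves $-\hat u''=\l\ell^2\hat u+\hat u^p$ in $[0,1]$. By this scaling and Lemma \ref{le2.1} with $X=\ell$, there is a function $\psi$, depending only on $p$, such that every solution of \eqref{ivp} that is positive in $(0,\ell]$ satisfies
\begin{equation}\label{psi}
\ell^2z(\ell)=\psi\big(\ell m(\ell),\l\ell^2\big),\qquad \ell s(\ell)=\p_M\psi\big(\ell m(\ell),\l\ell^2\big).
\end{equation}
Here $M$ denotes the first variable, and $\psi$ is analytic and positive near each point $(M,0)$ with $M<1$.

To describe $\psi(\cdot,0)$, let $U$ solve $-U''=U^p$, $U(0)=0$, $U'(0)=1$, and let $k_0$ be its first critical point. For $\l=0$ we have $\hat u(t)=k^{2/q}U(kt)$. The quotient $M=\hat u'(1)/\hat u(1)=kU'(k)/U(k)$ goes from $1$ to $0$, with negative derivative, as $k$ goes from $0$ to $k_0$. Differentiating the identity $M\psi^{1/q}(M,0)=k^{1+2/q}U'(k)$ with respect to $k$, we see that
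\begin{equation}\label{signk}
\operatorname{sign}\big[M\p_M\psi+q\psi\big](M,0)=\operatorname{sign}\big[qkU^p(k)-(p+1)U'(k)\big].
\end{equation}
The last bracket is strictly increasing in $[0,k_0]$, and it vanishes at a unique $k_1\in(0,k_0)$. We set
\begin{equation}\label{c1}
c_1:=2\pi^2\Big(\frac{U(k_1)}{k_1U'(k_1)}-1\Big)>0 .
\end{equation}

Now take $\l=\pi^2-c(1-h)$, with $c>0$ fixed and $h\uparrow1$. For the symmetric solution,
$$
\ell m(\ell)=\ell\sqrt\l\tan\frac{\sqrt\l\,h}{2}\longrightarrow M:=\Big(1+\frac{c}{2\pi^2}\Big)^{-1}.
$$
Since $w(\hf)=C_\l(\frac h2)w(\ell)+S_\l(\frac h2)w'(\ell)$, it follows from \eqref{w} that $\Phi$ has the sign of
$$
\ell^2C_\l(\tfrac h2)s(\ell)+\ell^2S_\l(\tfrac h2)\big[m(\ell)s(\ell)+qz(\ell)\big].
$$
By \eqref{psi}, this tends to $\pi^{-1}[M\p_M\psi+q\psi](M,0)$. Thus, by \eqref{signk},
\begin{equation}\label{corner1}
\operatorname{sign}\Phi\big(\pi^2-c(1-h),h\big)=\operatorname{sign}(c-c_1)\quad\hbox{for }c\ne c_1\hbox{ and }h\hbox{ near }1 .
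\end{equation}

\subsection{Structure of the set of positive solutions}

\noindent We can now prove the main result.

\begin{theorem}\label{th5.1}
Let $p>1$. There is an increasing analytic diffeomorphism $h\mapsto\l_{h,b}$ from $(0,1)$ onto $(-\infty,\pi^2)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] If $\l_{h,b}\le\l<\pi^2$, then $u_\l$ is the only positive solution of \eqref{1.1}. It has Morse index one, and it is degenerate exactly when $\l=\l_{h,b}$.
\item[\rm(b)] If $\l<\l_{h,b}$, then \eqref{1.1} has exactly three positive solutions, $u_\l$, $u_\l^+$ and $u_\l^-=u_\l^+(1-\cdot)$. They are non-degenerate, with Morse indices $2$, $1$ and $1$, respectively.
\item[\rm(c)] The maps $\l\mapsto u_\l$, $\l<\pi^2$, and $\l\mapsto u_\l^\pm$, $\l<\l_{h,b}$, are analytic. Near $(\l_{h,b},u_{\l_{h,b}})$, this point and the asymmetric solutions form an analytic curve, parameterized by $\nu=u'(\hf)/u(\hf)$, along which
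$$
\l=\l_{h,b}-d_h\nu^2+O(\nu^4),\qquad d_h>0 .
$$
In particular, the set of positive solutions $(\l,u)$ is connected.
\item[\rm(d)] With $c_0=2^{5+4/q}/(p^2-1)$ and $c_1$ given by \eqref{c1},
$$
\lim_{h\downarrow0}h\sqrt{-\l_{h,b}}\;e^{\sqrt{-\l_{h,b}}}=c_0,\qquad
\lim_{h\uparrow1}\frac{\pi^2-\l_{h,b}}{1-h}=c_1 .
$$
In particular, $\l_{h,b}\sim-(\ln h)^2$ as $h\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $h\in(0,1)$. By \eqref{corner0}, $\Phi(\l',h')>0$ for some $\l'$ and some $h'<h$. By \eqref{corner1}, $\Phi(\l'',h'')<0$ for some $\l''$ and some $h''>h$. The second inequality of Lemma \ref{le4.1} then gives $\Phi(\l',h)>0>\Phi(\l'',h)$. By the first one, $\Phi(\cdot,h)$ has a unique zero $\l_{h,b}$, and
\begin{equation}\label{signPhi}
\operatorname{sign}\Phi(\l,h)=\operatorname{sign}(\l_{h,b}-\l).
\end{equation}
The implicit function theorem shows that $\l_{h,b}$ is analytic in $h$, with derivative $-\p_h\Phi/\p_\l\Phi>0$.

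From \eqref{corner1} and \eqref{signPhi} we obtain the second limit in (d). From \eqref{corner0} with $c<c_0$ we obtain $\l_{h,b}\to-\infty$ as $h\downarrow0$. So the map is onto $(-\infty,\pi^2)$. If $h_b$ denotes its inverse, \eqref{corner0} says that $\o e^\o h_b(-\o^2)\to c_0$ as $\o\to\infty$. This is the first limit in (d).

Parts (a) and (b) follow from \eqref{signPhi} and Theorem \ref{th4.1}. The symmetric branch is analytic because it is defined by $m(\hf,\mu,\l)=0$, and $m_\mu\neq0$. The asymmetric branches are analytic by \eqref{main}. Finally, $F(\nu)/\nu$ is analytic in $(\nu,\l)$ and even in $\nu$. By \eqref{taylor} and Lemma \ref{le4.1}, its zeros near $(0,\l_{h,b})$ form a curve as in (c), with
$$
d_h=\frac{\zeta'''(0)}{6\,\p_\l\Phi(\l_{h,b},h)} .
$$
Both the numerator and the denominator are negative, by Proposition \ref{pr3.2}.
\end{proof}

For $p=3$ we have $c_0=16$ and $c_1\approx8.78$. For comparison, the values in \cite[Table 1]{CLGT} give $15.07$ for the first expression in (d) at $h=0.001$, and $8.48$ for the second one at $h=0.95$.

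Since least energy solutions have Morse index one, Theorem \ref{th5.1} also identifies them. Up to sign, they are $u_\l$ if $\l\ge\l_{h,b}$, and $u_\l^\pm$ if $\l<\l_{h,b}$.

\section{Blow-up rate and limiting profiles as $h\uparrow1$}\label{sec6}

\noindent Fix $\l<\pi^2$. By Theorem \ref{th5.1}, there are exactly three positive solutions when $h$ is close to $1$. The next result sharpens the point-wise blow-up proved in \cite[Th.~3.1]{LMZ}. By \eqref{T},
$$
K:=\psi^{1/q}(0,0)=\left(\sqrt{\frac{p+1}{2}}\int_0^1\frac{dt}{\sqrt{1-t^{p+1}}}\right)^{\frac2{p-1}} .
$$

\begin{theorem}\label{th6.1}
For every $\l<\pi^2$, uniformly on compact subsets of $(0,1)$,
\begin{align*}
\lim_{h\uparrow1}\Big(\frac{1-h}{2}\Big)^{\frac2{p-1}}u_\l(x)&=K\,\frac{C_\l(x-\hf)}{C_\l(\hf)},\\
\lim_{h\uparrow1}\Big(\frac{1-h}{2}\Big)^{\frac2{p-1}}u_\l^+(x)&=K\,\frac{S_\l(x)}{S_\l(1)}.
\end{align*}
\end{theorem}

\begin{proof}
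Every positive solution satisfies
\begin{equation}\label{gap}
u(x)=\frac{u(\ell)S_\l(1-\ell-x)+u(1-\ell)S_\l(x-\ell)}{S_\l(h)},\qquad x\in[\ell,1-\ell].
\end{equation}
Setting $r:=u(1-\ell)/u(\ell)$, we deduce that
$$
m_1(\ell)=\frac{r-C_\l(h)}{S_\l(h)},\qquad m_2(\ell)=\frac{r^{-1}-C_\l(h)}{S_\l(h)} .
$$
For $u_\l$ we have $r=1$, and for $u_\l^+$ we have $r>1$, by \eqref{order}. Since $S_\l(1)>0$, in both cases $m_2(\ell)$ stays bounded as $h\uparrow1$. So \eqref{psi} gives $\ell^{2/q}u(1-\ell)\to K$. When $r=1$, the first limit follows from \eqref{gap}.

For the second limit it suffices to show that $r\to\infty$. Suppose that $r$ stays bounded along a sequence $h\uparrow1$. Then $m_1(\ell)$ is bounded too, and \eqref{psi} yields
$$
r^q-1=\frac{\psi(\ell m_2(\ell),\l\ell^2)}{\psi(\ell m_1(\ell),\l\ell^2)}-1=O\big(\ell\,(r-r^{-1})\big).
$$
This is impossible, because $(r^q-1)/(r-r^{-1})$ is bounded away from zero on bounded subsets of $(1,\infty)$.
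\end{proof}

\section{An exact multiplicity result for sign-changing weights}\label{sec7}

\noindent We return to a general weight satisfying \eqref{Ha}. The shooting curve need not be a graph any more, but Proposition \ref{pr3.1} still determines the Morse index of the asymmetric solutions. Note that \eqref{AR}, \eqref{A} and Lemma \ref{le5.1} remain valid.

\begin{theorem}\label{th7.1}
Let $p>1$, and let $a$ be a bounded piece-wise continuous function satisfying \eqref{Ha}. Then there is $\l_b\in(-\infty,\pi^2]$ such that \eqref{1.1} has exactly one positive solution if $\l_b\le\l<\pi^2$, and exactly three if $\l<\l_b$. In the latter case all three are non-degenerate. One of them is symmetric with Morse index two, and the other two are asymmetric with Morse index one.
\end{theorem}

\begin{proof}
\emph{Step 1: non-regular parameters.} Let $u$ be a positive solution with $\l<\pi^2$. Suppose that $\mu_1$ is not regular. By Lemma \ref{le2.1}, the corresponding function $A$ has a first positive zero $x_1\in(\ell,\hf]$. Since $a\le0$ in $(\ell,\hf]$, the sets $\{A>0,\,R\le0\}$ and $\{A\le0,\,R>0\}$ are positively invariant for \eqref{AR} there. Moreover, $(A,R)\ne(0,0)$. The invariance of the first set gives $R(x_1)>0$, and that of the second gives $A\le0<R$ in $[x_1,\hf]$. Also, $R$ decreases in $(0,x_1]$. By \eqref{w}, $w>0$ in $(0,\hf]$ and $\t_w(\hf)\le\t_u(\hf)$.

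Thus, at $x=\hf$, each of the angles $\t_w-\t_u$ and $\t_u-\t_{\tilde w}$ is non-positive if its parameter is not regular. It lies in $(0,\pi)$ if its parameter is regular, as in Lemma \ref{le2.2}. By \eqref{sturm}, $\Sigma_2>0$ if at least one parameter is not regular, and $\Sigma_1\ge0$ if neither is regular. But $\Sigma_1<0$ always, because
$$
\int_0^1u\,\mathfrak Lu=-q\int_0^1au^{p+1}=-q\int_0^1\big((u')^2-\l u^2\big)<0 .
$$
In particular, the parameter of a symmetric solution is regular.

\vspace{0.2cm}
\noindent\emph{Step 2: every asymmetric solution has $\Sigma_1<0<\Sigma_2$.} By Step 1 and reflection, we may assume that $\mu_1<\mu_2$ are both regular. Then $\d>0$ in $(0,\ell]$. In $(\ell,\hf]$, the functions $\d$ and $\Delta:=z_1-z_2$ solve the cooperative system
$$
\d'=-2\bar m\d+|a|\Delta,\qquad \Delta'=q\bar z\d+q\bar m\Delta,
$$
and they never vanish together. If $\d>0$ and $\Delta\ge0$ at some point of $[\ell,\hf)$, then $\Delta(\hf)>0$. If $\d\le0$ and $\Delta<0$ at some such point, then $\Delta(\hf)<0$. Since $\Delta(\hf)=0$, neither happens. Therefore $\d>0$ in $[\ell,\hf]$ and $\Delta<0$ in $[\ell,\hf)$. As $z_1/z_2$ is increasing, $\s<0$ in $(0,\hf)$. Proposition \ref{pr3.1} gives $\bar s(\hf)<\s(\hf)=0$, and Lemma \ref{le2.2} gives $\Sigma_2>0$.

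\vspace{0.2cm}
\noindent\emph{Step 3: counting.} Fix $\l<\pi^2$. By Lemma \ref{le2.1}, positive solutions are uniformly bounded in $[0,\ell]\cup[1-\ell,1]$. In the central interval $-u''\le\l u$, so the maximum principle gives a uniform bound $u^q\le N$ in $[0,1]$. In that interval we replace $\mu|y|^q$ in \eqref{ivp} by $\min\{\mu|y|^q,N+1\}$. The same bound holds for the modified problem. So the positive solutions and their linearizations are unchanged, and now $y$ exists in $[0,1]$ for all $\mu\ge0$.

Let $\Theta(x,\mu)$ be the Pr\"ufer angle of $y$, with $\Theta(0,\mu)=0$. The positive solutions correspond to the zeros of $P(\mu):=\Theta(1,\mu)-\pi$, and the symmetric ones to the zeros of $Q(\mu):=\Theta(\hf,\mu)-\frac\pi2$. Both functions are continuous, of class $\mathcal C^1$ near their zeros, negative at $\mu=0$, and positive for large $\mu$. At a solution, $\Theta_\mu$ has the sign of $wu'-w'u$.

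By Step 1, $Q'>0$ at each zero of $Q$. So there is exactly one symmetric solution, and it depends analytically on $\l$. Let $\Phi(\l)$ be its value of $s(\hf)$. At each zero of $P$, the derivative $P'$ has the sign of $-w(1)$. This is the sign of $\Sigma_2$, because $\Sigma_1<0<\Sigma_3$. Hence $P'>0$ at the asymmetric solutions, and $P'$ has the sign of $-\Phi$ at the symmetric one.

Between two zeros with $P'>0$ there is a zero with $P'\le0$, which must be the symmetric one. Since asymmetric solutions come in pairs, there are none or two of them, and there are none if $\Phi<0$. If $\Phi>0$, then $P$ has a zero on each side of the symmetric one, so there are exactly two.

\vspace{0.2cm}
\noindent\emph{Step 4: the threshold.} Along the symmetric branch $m(\hf)=0$, so $\Phi'(\l)=\eta(\hf)$. By Proposition \ref{pr3.2}, $\Phi'<0$ at each zero of $\Phi$. At such a zero there is no asymmetric solution: being non-degenerate, it would persist for slightly larger $\l$, where $\Phi<0$.

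It remains to prove that $\Phi(-\o^2)>0$ for large $\o$. The symmetric solution satisfies $m'\ge\o^2-m^2$ in $(\ell,\hf)$ and $m(\hf)=0$. Thus $m(\ell)\le-\o\tanh(\o h/2)$. In $(0,\ell]$ we have $m'=-G/y^2<0$, so $m$ has a unique zero $X$ there. By positivity, $2X>\ell$. Hence Lemma \ref{le5.1} gives $\o A(X)\to\infty$ as $\o\to\infty$. By \eqref{A} and the identity $(1/G)'=-m\,(A/G)'$,
$$
R(\ell)=\frac{1+m(\ell)A(X)}{G(X)}+\int_X^\ell\big(m(\ell)-m\big)\Big(\frac AG\Big)'\,dx\le\frac{1+m(\ell)A(X)}{G(X)}<0
$$
for large $\o$. Since $R$ is decreasing, $R(\hf)<0$, that is, $\Phi>0$. The theorem follows by taking as $\l_b$ the unique zero of $\Phi$, or $\l_b=\pi^2$ if there is none.
\end{proof}

\end{document}
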